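\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\NB{\mathcal{NB}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\ca{{\cap}}
\newcommand\cu{{\cup}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Deformed nil-Brauer categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

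\begin{abstract}
We determine all deformations of the curl, quadratic and braid relations of the nil-Brauer category for which the basis theorem of Brundan, Wang and Webster remains true. They form a family with infinitely many parameters, cut out by two identities between generating functions. The ground ring is any commutative ring, and the strings may be labeled by any symmetric Frobenius superalgebra with involution. In particular, we obtain the basis theorem for the nil-Brauer category itself over $\Z$ and in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this article, the ground ring $\kk$ is an arbitrary commutative ring. The \emph{nil-Brauer category} $\NB_t$ of Brundan, Wang and Webster \cite{BWW1} is a strict monoidal category generated by a self-dual object $B$, a dot $x$ and a crossing $\tau$. Its diagrams are invariant under planar isotopy, except that a dot changes sign when it is turned upside down. They satisfy the \emph{dot relation}
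\[
x_1\tau-\tau x_2=1-E,
\]
where $E$ is a cap followed by a cup. The other relations say that a circle equals $t\in\{0,1\}$, that a curl and $\tau^2$ are zero, and that crossings satisfy the braid relation. When $\kk$ is an integral domain containing $\frac12$, \cite[Th.~5.1]{BWW1} shows that dotted reduced diagrams give bases for the morphism spaces over $\End(\one)$, and that $\End(\one)$ is the algebra of Schur $Q$-functions. The categorification of the split iquantum group of rank one in \cite{BWW2} rests on this theorem.

Our aim is to find out exactly how far the theorem extends. We keep planar isotopy and the dot relation, and allow \emph{arbitrary} terms with fewer crossings to be added to the curl, quadratic and braid relations. The answer is expressed through two invariants:
\begin{itemize}
\item the polynomial $Q(x_1,x_2)$ that is the coefficient of the identity diagram in $\tau^2$;
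\item a Laurent series $\beta(u)\in\End(\one)(\!(u^{-1})\!)$, whose polynomial part is minus the value of the curl and whose other coefficients are the dotted bubbles.
\end{itemize}
Put $R(u,x):=Q(u,x)-(u-x)^{-2}$. Let $\delta$ be the operator $g(u)\mapsto\frac{g(u)-g(-u)}{2u}$, which is defined over $\Z$. In Theorems~\ref{basis} and \ref{converse}, we prove that \emph{dotted reduced diagrams are a basis if and only if} the following hold:
\begin{enumerate}
\item $Q(x_1,x_2)=Q(x_2,x_1)=Q(-x_1,-x_2)$, and the coefficients of $Q$ pass freely through strings;
\item the remaining lower terms are given by the formulae \eqref{bigon} and \eqref{triangle};
\item writing $\beta^\ell$ and $\beta$ for the series on the left and on the right of a string with dot $x$,
\begin{align}
\beta(u)\beta(-u)+\delta\beta(u)&=Q(u,-u),\label{introG}\\
R(-u,x)\,\beta^\ell(u)&=R(u,x)\,\beta(u)-\delta R(u,x).\label{introS}
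\end{align}
\end{enumerate}
Both theorems are proved with strings labeled by any symmetric Frobenius superalgebra $F$ with involution. The statement above is the case $F=\kk$.

Taking $Q=0$, we get the basis theorem for $\NB_t$ over every commutative ring, with Schur's $P$-functions in place of the $Q$-functions (Corollary~\ref{nilbrauer}). The same basis, over the same algebra of bubbles, exists for every $Q$ as in (1) which is monic of even degree in $x_1$ and satisfies $Q(u,-u)=0$. Further examples are given in Remark~\ref{examples}.

The closest earlier work is that of Barbier and Schelstraete \cite{BS}. They reduce basis theorems of this kind to the confluence of a list of critical branchings, and reprove \cite[Th.~5.1]{BWW1} under its original hypotheses. They also classify the examples with a sufficiently simple presentation, and propose extending this to more involved presentations. We do so for the nil-Brauer dot and isotopy relations, with no restriction on the other lower terms. Their odd and quantum examples have different dot or isotopy relations, and are not covered here.

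In another direction, \cite{BWW3} generalizes the basis theorem to 2-iquantum groups with geometric parameters. Our relations are modeled on the ones there. In that setting the polynomial $Q_{i,i}$ for two strings of the same color is zero, and $2$ is invertible whenever there is a nil-Brauer color. We do not consider regions labeled by weights. The case $Q=1$ of our construction contains the affine Brauer category, whose basis theorem is due to Rui and Song \cite{RS}. Frobenius versions of that category were introduced in \cite{Sam}, and our calculus of Frobenius labels follows \cite{BSW,Sam}. For $F=\kk$ and $Q=0$ or $1$, the identities \eqref{introG} and \eqref{introS} appear, in a normalization requiring $\frac12$, in \cite{BWW1} and \cite{SW}.

The proof uses no representation of the category and no earlier basis theorem. It is a diamond lemma argument in the spirit of \cite{Ber,Eli,BS}, carried out on isotopy classes of diagrams. Here is the plan.
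\begin{itemize}
\item Section~\ref{sec2} defines the categories and checks that labels pass through their relations.
\item Section~\ref{sec3} reduces four small diagrams in two ways each. The discrepancies are the polynomial and the negative parts of \eqref{introG} and \eqref{introS}.
\item Section~\ref{sec4} shows by planar topology that there are no other discrepancies.
\item Section~\ref{sec5} deduces the basis theorem, its converse and the applications.
\end{itemize}

\section{Definition and first properties of the deformed categories}\label{sec2}

Let $F$ be a superalgebra with a finite homogeneous $\kk$-basis. Suppose that it has an even supersymmetric trace $\tr$ for which $\tr(fg)$ is a perfect pairing, and an even anti-involution $*$ preserving $\tr$. We suppress signs: each formula stands for a composite of even linear maps and permutations of tensor factors, and is read with the Koszul sign rule. The word ``central'' is used in the super sense. A reader interested only in $F=\kk$ can take $\Delta=\theta=1$ and $\eta=\id$ below.

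Let $A:=F[x]$, with $x$ even and central and $x^*:=-x$. Subscripts indicate tensor factors, and $*$ acts on a tensor by acting on every factor. For $p\in A\otimes A$, write $p=p'\otimes p''$ with the summation understood, and let $\mu(p):=p'p''^*$. The element $\Delta\in F\otimes F$ defined by $\Delta'\tr(\Delta''f)=f$ satisfies
\begin{equation}\label{teleport}
f_1\Delta=\Delta f_2\quad(f\in F),\qquad \Delta_{21}=\Delta=\Delta^*.
\end{equation}
Put $\theta:=\mu(\Delta)$ and $\eta(a):=\Delta''a\Delta'$. Then $\eta(a)$ and $\Delta^2=\eta(\Delta')\otimes\Delta''$ are central, and $\theta^*=\theta$. Applying $\mu$ to \eqref{teleport} gives $f\theta=\Delta'f^*\Delta''^*=\theta f$. So $\theta$ is central, and $\theta f^*=\theta f$ when $f$ is central.

For a Laurent series $g=\sum_{n\le d}g_nx^n$ over $F$, let $g_+$ be its polynomial part, and put
\[
g_-:=g-g_+,\qquad \textstyle\int g:=\tr(g_{-1}),\qquad \delta g:=\theta\sum_{n\text{ odd}}g_nx^{n-1}.
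\]
We write $\int_i$ and $\delta_i$ for these operations applied to the $i$th tensor factor. Also let $r:=\Delta/(x_1-x_2)$, and for $a\in A$ let
\[
\partial a:=a_1r-ra_2\in A\otimes A,\qquad\text{so that}\qquad \partial(fx^n)=f_1\Delta\textstyle\sum_{i+j=n-1}x_1^ix_2^j .
\]
The following are checked on monomials, for $a,c\in A$ and Laurent series $g,h$:
\begin{gather}
\partial(ac)=a_1\partial c+(\partial a)c_2,\qquad \mu(\partial a)=\delta a,\qquad \textstyle\int_2(\partial a)g_2=(ag)_+-ag_+,\label{calc1}\\
\textstyle\int g^*=-\int g,\qquad \int gh=\int g_+h+\int gh_+,\qquad \int(\delta g)h=\int g\,\delta h.\label{calc2}
\end{gather}
All of this extends linearly to coefficients in any supercommutative superalgebra.

We denote the monoidal product by $\star$ and composition by juxtaposition, with the left factor drawn on top. A subscript $i$ on a morphism means that it has $i-1$ vertical strings on its left.

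\begin{definition}\label{dotted}
A \emph{dotted category} is a strict monoidal supercategory with objects $B^{\star n}$ $(n\ge0)$, a superalgebra homomorphism $A\to\End(B)$, and even morphisms $\tau:B^{\star2}\to B^{\star2}$, $\ca:B^{\star2}\to\one$ and $\cu:\one\to B^{\star2}$, such that for all $a\in A$
\begin{gather}
\ca_1\cu_2=1_B=\ca_2\cu_1,\qquad \ca_1\tau_2=\ca_2\tau_1,\qquad \ca a_1=\ca a_2^*,\label{isotopy}\\
a_1\tau-\tau a_2=\partial a-E[\partial a].\label{dot}
\end{gather}
Here $E:=\cu\ca$ and $E[p]:=p'_1Ep''_2$. We also use the notation $E\langle p\rangle:=p'_2Ep''_2$.
\end{definition}

By \eqref{calc1}, the dot relation \eqref{dot} amounts to saying that elements of $F$ slide through crossings and that $x_1\tau-\tau x_2=\Delta-E[\Delta]$. We call elements of $A$ on strings \emph{labels}, and endomorphisms of $\one$ placed in regions \emph{coupons}. Unless we say otherwise, coupons go in the rightmost region. The relations \eqref{isotopy} say that diagrams are invariant under planar isotopy, where a half-turn changes a label $a$ into $a^*$.

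So we may draw diagrams in a disc, with the boundary points numbered clockwise from the top left. For any boundary point $i$, let $a_iv$ be $v$ with the label $a$ added at that point, pointing outward. At a bottom point, this is precomposition with $a^*$. We say that $v$ is \emph{supported on} a perfect matching $M$ of the boundary points if
\[
a_iv=a_j^*v\qquad\text{for all }\{i,j\}\in M\text{ and }a\in A.
\]
It is enough to check this for $a\in F$ and $a=x$. Crossingless diagrams are denoted by their matchings, as in $\langle12|36|45\rangle$. Let $\rho$ be the rotation taking each boundary point $i$ to $i+1$. On four points,
\begin{equation}\label{rot}
\rho\tau=\tau,\qquad \rho p=E[p^*],\qquad \rho E[p]=p_{21}.
\end{equation}
Rotating the dot relation therefore gives $\tau x_1-x_2\tau=\Delta-E[\Delta]$. Finally, $\cl(v)$ is obtained from an endomorphism $v$ by closing its rightmost string on the right.

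\begin{definition}\label{params}
A \emph{choice of parameters} $\pi=(Z,\sigma,Q,\beta)$ consists of:
\begin{itemize}
\item a supercommutative superalgebra $Z$;
\item a homomorphism $\sigma:Z\to A\otimes Z$ with central image, such that $(\id\otimes\sigma)\sigma(z)$ is symmetric in its two factors $A$ and is sent to $1\otimes z$ by $\mu\otimes\id$;
\item an even central element $Q\in A\otimes A\otimes Z$ with $Q=Q_{21}=Q^*$, whose coefficients $z\in Z$ are \emph{transparent}, meaning that $\sigma(z)=1\otimes z$;
\item an even central series $\beta\in(F\otimes Z)(\!(x^{-1})\!)$.
\end{itemize}
\end{definition}

The map $\sigma$ will slide coupons across strings. Its two axioms say that slides across different strings commute, and that sliding across a string and back again does nothing. Transparent coupons can be placed in any region.

Let $\beta_+[x,y,z]$ be the second divided difference of the polynomial $\beta_+$. On six boundary points, define
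\begin{equation}\label{GH}
G_1:=r_{24}(Q_{43}-Q_{23})\langle12|36|45\rangle,\qquad
H_1:=\Delta_{24}\Delta_{46}\,\beta_+[x_2,x_4,x_6]\,\langle12|34|56\rangle,
\end{equation}
and $G_{i+1}:=\rho G_i$, $H_{i+1}:=\rho H_i$. In $H_1$, the coupons lie in the region touching all three arcs, and by \eqref{teleport} the central elements of $F$ may be put at any of the points $2,4,6$. The coefficient in $G_1$ is a polynomial, again by \eqref{teleport}. Moving labels along the arcs, and using $r^*=r_{21}=-r$, we find
\begin{equation}\label{GHsym}
G_{i+3}=-G_i,\qquad H_{i+2}=H_i,\qquad G_3=r_{13}(Q_{12}-Q_{32})\in\End(B^{\star3}).
\end{equation}

\begin{definition}\label{NBdef}
The \emph{deformed nil-Brauer category} $\NB(\pi)$ is the dotted category generated by the morphisms of Definition~\ref{dotted} and a homomorphism $Z\to\End(\one)$, subject to $z\star1_B=\sigma(z)$ for $z\in Z$ and
\begin{align}
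\ca a_1\cu&=\textstyle\int a\beta\qquad(a\in A),\label{circle}\\
\cl(\tau)&=-\beta_+,\label{curl}\\
\tau^2&=Q+E\langle\partial\beta_+\rangle,\label{bigon}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2&=G_1+G_3+G_5-H_1+H_2.\label{triangle}
\end{align}
\end{definition}

The calculations in the rest of this section, and in Theorem~\ref{four}, do not slide any non-transparent coupon. They are valid in any dotted category in which the relations they invoke hold. To begin, let $C(a):=\cl(\tau a_2)$ be the labeled curl. Closing \eqref{dot} and using \eqref{calc1}, \eqref{circle} and \eqref{curl} gives the first of the following; the other two are isotopies:
\begin{equation}\label{dottedcurl}
C(a)=\delta a-(a\beta)_+,\qquad \tau a_1\cu=C(a)_2\cu,\qquad \ca a_1\tau=\ca C(a)_2 .
\end{equation}

\begin{lemma}\label{labels}
For each of \eqref{curl}, \eqref{bigon} and \eqref{triangle}, the difference of the two sides is supported on the matching of the left-hand side, as a consequence of the relations preceding it. Moreover, the difference is fixed by $\rho^2$ for \eqref{bigon}, and is negated by $\rho$ for \eqref{triangle}.
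\end{lemma}

\begin{proof}
For labels in $F$, the first assertion follows term by term from \eqref{teleport}. The second follows from \eqref{GHsym}, the formula $\rho^2E\langle p\rangle=E\langle p_{21}\rangle$, and the symmetry of $\partial\beta_+$. It remains to consider dots.

The two forms of the dot relation give $x\cl(\tau)-\cl(\tau x_2)=\cl(\tau)x-\cl(x_2\tau)$. Since $\cl(\tau x_2)=\cl(x_2\tau)$, the curl commutes with $x$.

Next, $\Delta$ commutes with $\tau$, so \eqref{dot} and \eqref{dottedcurl} give
\[
[x_1,\tau^2]=\tau E[\Delta]-E[\Delta]\tau=E\langle\Delta(\beta_+)_2-(\beta_+)_1\Delta\rangle=[x_1,E\langle\partial\beta_+\rangle].
\]
Also $x_1+x_2$ commutes with every term of \eqref{bigon}.

Finally, let $W$ be the left-hand side of \eqref{triangle}. By rotational symmetry, it is enough to treat the string joining the points $2$ and $5$. Put $e:=E[\Delta]$. On sliding a dot along this string, the terms coming from $\Delta$ cancel in pairs, leaving
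\begin{equation}\label{Weq}
(x_2+x_5)W=e_1\tau_2\tau_1+e_2\tau_1\tau_2-\tau_2\tau_1e_2-\tau_1\tau_2e_1=Y_1+Y_2-Y_4-Y_5,
\end{equation}
where $Y_1:=e_1\tau_2\tau_1=\Delta_{24}\,(\cu_1\ca_2\tau_1^2)$ and $Y_{i+1}:=\rho Y_i$. Let $I:=\langle12|36|45\rangle$ and $J:=\langle12|34|56\rangle$. By \eqref{bigon}, $Y_1=\alpha+\gamma$ for
\[
\alpha:=\Delta_{24}Q_{56}I,\qquad\gamma:=\Delta_{24}(\partial\beta_+)_{46}J.
\]
The element $x_2+x_5$ acts as $x_2-x_4$ on $I$ and as $x_2-x_6$ on $J$. Using $\Delta_{62}\Delta_{24}=\Delta_{24}\Delta_{46}$, we obtain
\begin{align*}
(1-\rho^3)\alpha&=\Delta_{24}(Q_{43}-Q_{23})I=(x_2+x_5)G_1,\\
(1-\rho^4)\gamma&=\Delta_{24}\Delta_{46}\big(\beta_+[x_4,x_6]-\beta_+[x_2,x_4]\big)J=-(x_2+x_5)H_1.
\end{align*}
Rotating these gives $(\rho-\rho^4)\alpha=(x_3+x_6)G_2=(x_2+x_5)G_5$ and $(\rho-\rho^3)\gamma=(x_2+x_5)H_2$. Add the four identities and note that $(x_2+x_5)G_3=0$.
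\end{proof}

\section{Relations between bubbles}\label{sec3}

Let $R:=Q-r^2$, expanded as a Laurent series in $x_1^{-1}$. A bar over a tensor means that $*$ is applied to its first factor. For $Q$, $r^2$ and $R$, this is the same as applying $*$ to the second factor. Let $\beta^\ell:=\beta\star1_B$, a series in $x_1^{-1}$ with coefficients in $F\otimes\End(B)$; in $\NB(\pi)$ it is $\sigma(\beta)$. Define
\begin{equation}\label{defects}
N:=\beta\beta^*+\delta\beta-\mu(Q),\qquad\Sigma:=R\beta_1-\bar R\beta^\ell-\delta_1R .
\end{equation}
We call $\pi$ \emph{admissible} if $N$ and $\Sigma$ vanish as series over $F\otimes Z$ and $F\otimes A\otimes Z$. For $F=\kk$, these are the conditions \eqref{introG} and \eqref{introS}.

\begin{theorem}\label{four}
Each of the following diagrams can be reduced in two ways, and the two results differ by the stated amount.
\begin{enumerate}
\item[(a)] The figure eight $\ca\tau a_1\cu$, reduced at either curl: $\int aN$.
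\item[(b)] The diagram $\tau^2\cu$, reduced at its curl or at its bigon: $(N_+)_2\cu$.
\item[(c)] The circle crossing a line, $\cl(\tau^2a_2)$, reduced at either bigon: $\int_1a_1\Sigma$.
\item[(d)] The diagram $\cl(\tau_1\tau_2\tau_1)$, reduced at its curl, or by \eqref{triangle} and then at a bigon: $-\Sigma_+$, modulo decorated copies of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{dottedcurl}, the results are $\int C(a)^*\beta=-\int C(a)\beta^*$ and $-\int a\beta\beta_+^*$. By \eqref{calc2}, their difference is
\[
\textstyle\int(a\beta)_+\beta^*+\int a\beta\beta_+^*-\int(\delta a)\beta^*=\int a\big(\beta\beta^*-\delta(\beta^*)\big).
\]
This equals $\int aN$, since $\delta(\beta^*)=-\delta\beta$ and $a\mu(Q)$ is a polynomial.

(b) Both results have the form $c_2\cu$. Reducing at the curl gives $c=-C(\beta_+^*)=(\beta_+^*\beta)_++\delta\beta_+$. Reducing at the bigon gives
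\[
\textstyle c=\mu(Q)-\int_2(\partial\beta_+)\beta_2^*=\mu(Q)-(\beta_+\beta_-^*)_+ .
\]
The difference is $N_+$.

(c) Let $a=fx^n$ with $f\in F$. Write $\dagger$ for the half-turn on $\End(B)$, and $\dd$ for $d/dx$. By \eqref{dottedcurl},
\[
\cl(\tau\,\partial a)=\eta(f)\sum_{i+j=n-1}x^iC(x^j)=\lfloor n/2\rfloor\,\theta\eta(f)x^{n-2}-\dd(\eta(a)\beta)_++\eta(a)\,\dd\beta_+,
\]
and $\cl(\tau E[\partial a])=\cl(\tau\,\partial a)^\dagger$. Also $\cl(\tau a_1\tau)=\cl(\tau^2a_2)^\dagger$ by isotopy. So the dot relation for $\tau(a_1\tau-\tau a_2)$ says that
\[
\Lambda:=\cl(\tau^2a_2)+\cl(\tau\,\partial a)
\]
equals $\Lambda^\dagger$. One bigon evaluates $\Lambda$, and the other evaluates $\Lambda^\dagger$. By \eqref{bigon},
\[
\textstyle\cl(\tau^2a_2)=\int_1Q\,(a\beta)_1+(\eta(a)\,\dd\beta_+)^\dagger .
\]
Since $r^2=\Delta^2\sum_{m\ge1}m\,x_1^{-m-1}x_2^{m-1}$, we have $\int_1r^2g_1=\dd\,\eta(g)_+$. Hence
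\[
\textstyle\Lambda=\int_1R\,(a\beta)_1+\lfloor n/2\rfloor\,\theta\eta(f)x^{n-2}+\eta(a)\,\dd\beta_++(\eta(a)\,\dd\beta_+)^\dagger .
\]
Now subtract the half-turn of this expression. The first term contributes $\int_1a_1(R\beta_1-\bar R\beta^\ell)$, and the last two contribute nothing. The second contributes $(n-1)\theta\eta(f)x^{n-2}$ for odd $n$ and zero for even $n$. In both cases this is $\int_1a_1\delta_1(r^2)=-\int_1a_1\delta_1R$.

(d) We close both sides of \eqref{triangle}. Write $\equiv$ for equality modulo decorated copies of $E$, and put $p:=\partial\beta_+$. Coupons lying between the two remaining strings give rise to $\beta^\ell$. First,
\[
\cl(\tau_1\tau_2\tau_1)=-\tau(\beta_+)_2\tau\equiv-(\beta_+)_1Q+p\tau .
\]
Second, $\cl(\tau_2\tau_1\tau_2)$ is isotopic to $\ca_2(\tau\star\tau^2)\cu_2$. By \eqref{bigon}, it equals $C(Q'^*)\star Q''+p_2'\tau p_2''$. Here
\[
C(Q'^*)\star Q''=-\delta_1Q-(\bar Q\beta^\ell)_+,\qquad
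p'_2\tau p''_2\equiv p\tau-p'_2\,\partial p''=p\tau-(r^2\beta_1)_+,
\]
because $p'_2\,\partial p''$ and $(r^2\beta_1)_+$ both equal $\Delta^2\beta_+[x_1,x_2,x_2]$. On the right-hand side of \eqref{triangle}, the closures of $G_1$, $G_5$ and $H_1$ are $\equiv0$. By \eqref{calc1} and \eqref{GHsym},
\[
\cl(G_3)=(Q\beta_1)_+-(\beta_+)_1Q .
\]
In $\cl(H_2)$, the dots $x_3$ and $x_5$ both become $-x_2$, and $\Delta_{35}\Delta_{51}$ becomes $\Delta''\otimes\eta(\Delta')^*=\overline{\Delta^2}$. So $\cl(H_2)=(\overline{r^2}\beta^\ell)_+$. Altogether, the left-hand side minus the right-hand side is
\[
\equiv(\bar R\beta^\ell-R\beta_1)_++\delta_1Q=-\Sigma_+ .\qedhere
\]
\end{proof}

The next lemma gives a large supply of admissible parameters.

\begin{lemma}\label{supply}
Let $Q\in A\otimes A$ be even and central with $Q=Q_{21}=Q^*$. Assume one of the following:
\begin{itemize}
\item the leading term of $Q$ in $x_1$ is $cx_1^d$ with $c\in\kk^\times$ and $d$ even;
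\item $Q=0$, and $*$ fixes $\eta(F)$ pointwise.
\end{itemize}
Fix $m\ge-1$. Let $Z$ be the universal supercommutative superalgebra carrying an even central series $\beta$ of degree at most $m$ with $N=0$. Then there is a $\sigma$ for which $(Z,\sigma,Q,\beta)$ is admissible. This remains true if the coefficient of $x^m$ in $\beta$ is set equal to a given scalar.
\end{lemma}

\begin{proof}
For even central series $g$ and $h$, one checks on monomials that
\[
\delta(gh)=(\delta g)h+g^*\delta h,\qquad\delta(g^*)=-\delta g,\qquad(\delta g)^*=\delta g,\qquad\delta\delta g=0 .
\]
It follows that $g\cdot\beta:=(g\beta-\delta g)/g^*$ defines an action of the abelian group of invertible such series, in which $gg^*$ acts trivially. The action preserves $\beta\beta^*+\delta\beta$. Indeed, for $\gamma:=g\cdot\beta$,
\begin{align*}
gg^*\gamma\gamma^*&=gg^*\beta\beta^*-(\delta g)(g\beta+g^*\beta^*)+(\delta g)^2,\\
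gg^*\delta\gamma=\delta(g^2\beta-g\,\delta g)&=gg^*\delta\beta+(\delta g)(g\beta+g^*\beta^*)-(\delta g)^2 .
\end{align*}
Apply this in the first tensor factor, with $g:=R$ in the first case and $g:=(x_1-x_2)^{-2}$ in the second. Then $g\cdot\beta=\beta(1+O(x_1^{-1}))+O(x_1^{-2})$, so the bound on the degree and the coefficient of $x_1^m$ are preserved. Hence $\sigma(\beta):=g\cdot\beta$ defines a homomorphism with central image. The two axioms for $\sigma$ hold because the group is abelian and $g\bar g$ acts trivially. Finally $\Sigma=0$ by construction; in the second case, use $R=-\Delta^2g$ and $\overline{\Delta^2}=\Delta^2$.
\end{proof}

\section{Coherence of reductions}\label{sec4}

In this section, $\pi$ is admissible. Diagrams are drawn in a disc, and one boundary region is chosen as the \emph{base region}. A diagram is \emph{reduced} if it has no closed strings, no string crosses itself, and no two strings cross twice. We use the following standard fact; see \cite{CIM} or \cite[\S5]{BWW1}.
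\begin{itemize}
\item[(R)] Two undecorated reduced diagrams with the same matching are connected by planar isotopies and triangle moves $\tau_1\tau_2\tau_1\leftrightarrow\tau_2\tau_1\tau_2$.
\end{itemize}
For each matching $M$, choose a reduced diagram $D_M$ and one end of each of its strings. Let $\crs(M)$ be its number of crossings, and put $A_M:=A^{\otimes M}\otimes Z$. An element of $A_M$ decorates $D_M$ with labels at the chosen ends and a coupon in the base region.

Let $V_k$ be the span of the isotopy classes of decorated diagrams with at most $k$ crossings, modulo only those instances of the defining relations that involve at most $k$ crossings. The morphism spaces of $\NB(\pi)$ are the direct limits of the $V_k$. Surrounding a diagram by a decorated annulus with $j$ crossings defines a map $V_k\to V_{k+j}$. We will prove by induction that, for all boundaries and all choices,
\[
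(\mathrm B_k)\qquad\text{the map }\textstyle\bigoplus_{\crs(M)\le k}A_M\longrightarrow V_k\text{ is bijective.}
\]

A \emph{shape} is an undecorated diagram with no empty circle, that is, no crossingless circle bounding an empty disc. Such circles can be removed from a decorated diagram from the inside out, by sliding out the coupons and applying \eqref{circle}. This is unambiguous, since $\sigma(Z)$ and $\beta$ are central and $\int$ is a trace. So it is enough to consider decorated shapes. The regions of a crossingless shape form a tree, and coupons slide invertibly across its edges. This proves $(\mathrm B_0)$.

\emph{For the rest of the section, we fix $k\ge1$, assume $(\mathrm B_j)$ for all $j<k$, and write $V:=V_{k-1}$.} Whatever we prove about shapes with $k$ crossings then also applies to shapes with fewer crossings. The \emph{leading term} of a nonzero $v\in V$ is its image in $V_j/V_{j-1}=\bigoplus_{\crs(M)=j}A_M$, where $j$ is minimal with $v\in V_j$.

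\begin{lemma}\label{support}
If $0\ne v\in V$ is supported on $M$, then its leading term lies in $A_M$. In particular, $\crs(M)<k$, and $v$ is not killed by any product of elements $x_i+x_j$ with $i\ne j$ and $\{i,j\}\notin M$.
\end{lemma}

\begin{proof}
Labels slide freely along strings in $V_j/V_{j-1}$. If $\{i,j\}\notin M'$, then $x_i+x_j$ acts on $A_{M'}$ as a signed sum of two different polynomial variables, hence injectively.
\end{proof}

We will often use the following \emph{interchange principle}. Suppose that relations $D_i=D_i'+L_i$ $(i=1,2)$ apply in disjoint discs of a diagram with $k$ crossings. Here $L_i$ has fewer crossings than $D_i$, and $D_i'$ may be zero. Then the two orders of applying them agree, with the lower terms computed in $V$. Indeed, both give $D_1'D_2'+D_1'L_2+L_1D_2'+L_1L_2$.

For a shape $D$ with $k$ crossings, let $V_D$ be the module generated by $V$ and the decorations of $D$, modulo the relations that merge or slide labels and coupons. The lower terms of \eqref{dot} are interpreted in $V$.

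\begin{lemma}\label{normal}
If $D$ has no closed strings and has matching $M$, then $V_D=V\oplus A_M$.
\end{lemma}

\begin{proof}
First let $X$ be the $A^{\otimes4}\otimes Z$-module generated by $V_0$ and a single crossing $\tau$, subject to \eqref{dot} and its rotations. It is spanned by the images of the three modules $A_M$ on four points. Let $X'$ be the direct sum of these three modules, with labels sliding freely and with the sum and difference of the two dots inverted in each. Call its generators $1$, $E$ and $\phi$. The element $\phi+r-E[r]$ satisfies \eqref{dot}, and it is rotation invariant by \eqref{rot}. Sending $\tau$ to this element defines a map $X\to X'$, which is injective by triangularity.

Two consequences follow. Labels on the two strings of a crossing can be pushed through it in either order, with the same result. Also, a coupon carried once around a crossing comes back unchanged, since the axioms for $\sigma$ make this true in each summand of $X'$.

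Now consider decorations of $D$ whose coupons all lie in the base region. Merge labels and push them along their strings to the chosen ends. This process terminates, so by the diamond lemma \cite{Ber} we only need to compare pairs of competing steps. Disjoint steps commute by the interchange principle. Overlapping steps agree by associativity in $A$, by the Leibniz rule in \eqref{calc1}, or by the previous paragraph. So the result is a well-defined element of $V\oplus A_M$.

For a general decoration, first move each coupon to the base region along a path. Two such paths differ by crossing edges back and forth, passing labels, and going around crossings. None of these changes the result. We have thus defined a map $V_D\to V\oplus A_M$ inverse to the obvious one.
\end{proof}

A \emph{corner} of a curve contained in $D$ is a crossing at which the curve turns. A \emph{small face} is a closed disc whose interior misses $D$ and whose boundary is a simple closed curve in $D$ with one, two or three corners. It is called a \emph{monogon}, \emph{bigon} or \emph{triangle} accordingly.

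For the shape consisting of a neighborhood of one small face, Lemmas~\ref{labels} and \ref{normal} turn \eqref{curl}, \eqref{bigon} or \eqref{triangle} into a map that commutes with all boundary decorations. By the interchange principle, this map may be applied inside any shape. So a monogon or bigon $T$ of $D$ gives a map $\eps_T:V_D\to V$, and a triangle move from $D$ to $D'$ gives an isomorphism $V_D\to V_{D'}$, whose inverse is the reverse move. All these maps restrict to the identity on $V$. They do not depend on how the face is rotated into standard position, by Lemma~\ref{labels}.

An \emph{evaluation} of $D$ is a map $V_D\to V$ given by a sequence of isotopies and triangle moves, followed by some $\eps_T$. A non-reduced shape is \emph{coherent} if it has exactly one evaluation.

\begin{lemma}\label{reduced}
If $D$ is reduced, all sequences of isotopies and triangle moves from $D$ to $D'$ induce the same map $V_D\to V_{D'}$.
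\end{lemma}

\begin{proof}
Let $M$ be the matching of $D$. The difference of two such maps kills $V$ and has image in $V$. So it is determined by its value on the undecorated diagram $D$, and this value is supported on $M$. Since $\crs(M)=k$, it is zero by Lemma~\ref{support}.
\end{proof}

Call a shape \emph{braid-like} if, up to isotopy and rotation, it is a word in the $\tau_i$. The bounded faces of a word lie between consecutive occurrences of the same letter. So, up to commuting distant letters, its small faces are the subwords $\tau_i^2$ and $\tau_i\tau_{i\pm1}\tau_i$. In particular, triangle moves preserve braid-like shapes.

\begin{lemma}\label{base}
Non-reduced braid-like shapes are coherent. So are the single curl, the four shapes in Theorem~\ref{four}, and $\cl(\tau_2\tau_1\tau_2)$.
\end{lemma}

\begin{proof}
Let $D$ be a non-reduced word on $m$ strings. Braid moves turn it into a word containing some $\tau_i^2$, so it has an evaluation.

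Let $V'\subseteq V$ be the submodule of elements killed by a power of $\prod_{i<j\le m}(x_i+x_j)$. It contains every diagram whose top part is a decorated word placed above a cup. Indeed, if the ends of the cup lead to the points $i$ and $j$, then multiplying by $x_i+x_j$ yields diagrams of the same kind with shorter words. Modulo $V'$, an evaluation $\eps(D)$ is therefore computed with the relations
\begin{equation}\label{hecke}
(\tau-r)p=p_{21}(\tau-r),\qquad\tau^2=Q,\qquad\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=r_{13}(Q_{12}-Q_{32}),
\end{equation}
applied to adjacent strings; the denominators in the first relation cancel. The same relations then bring $\eps(D)$ to the form $\sum_{w\in S_m}c_w\tau_w$ modulo $V'$, for fixed reduced words $\tau_w$ and some $c_w\in A^{\otimes m}\otimes Z$.

To see that the $c_w$ do not depend on $\eps$, we use the intertwiners familiar from affine Hecke algebras. Take the free module with basis $\phi_w$ $(w\in S_m)$ over $A^{\otimes m}\otimes Z$ with all $x_i-x_j$ inverted. Make it an algebra by letting $\phi_w$ permute the tensor factors, and setting $\phi_v\phi_w:=(\prod R_{ij})\phi_{vw}$. The product is over the pairs of strings, numbered at the top, that cross in both $v$ and $w$. This is associative because $R$ is central and symmetric. By \eqref{teleport},
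\[
r_{12}r_{23}=r_{13}r_{12}+r_{23}r_{13},\qquad r_{23}r_{12}=r_{12}r_{13}+r_{13}r_{23}.
\]
Put $\tau_i:=\phi_{s_i}+r_{i,i+1}$. The first two relations in \eqref{hecke} are immediate. In $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$, the displayed identities cancel the coefficients of $\phi_{s_1}$ and $\phi_{s_2}$, and what is left is
\[
r_{13}(R_{12}-R_{23})+r_{12}r_{23}r_{12}-r_{23}r_{12}r_{23}=r_{13}(Q_{12}-Q_{23}).
\]
So $D=\sum c_w\tau_w$ in this algebra. This determines the $c_w$, as $\tau_w$ is $\phi_w$ plus shorter terms. Consequently, two evaluations differ on $D$ by an element of $V'$. That element is supported on the permutation underlying $D$, so it is zero by Lemma~\ref{support}.

The single curl admits only one move. For the remaining shapes, the only possible evaluations are those compared in Theorem~\ref{four}. The decorations used there generate $V_D/V$ under boundary decorations, and the comparisons use only relations that hold in $V$. As $N=\Sigma=0$, the two evaluations agree in cases (a)--(c). In case (d), the difference lies in the summand indexed by $E$ and is supported on the identity matching, so it is zero by Lemma~\ref{support}.
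\end{proof}

From now on, both closures of a triangle are said to have type (d).

A \emph{lens} is a disc bounded by a simple closed curve in $D$ with two convex corners, which $D$ meets in its interior only in simple arcs running from one side to the other, no two of them crossing twice. These arcs are its \emph{transversals}. Orient the two sides from either corner to the other, and all transversals from either side to the other. By (R), a neighborhood of the lens is braid-like for each of these four orientations. The next lemma is a classical argument going back to Steinitz.

\begin{lemma}\label{lens}
Every non-reduced shape contains a monogon or a lens.
\end{lemma}

\begin{proof}
A shape is non-reduced precisely when it contains a simple closed curve with $c\le2$ corners. Choose such a curve bounding a minimal disc $L$. By minimality, the interior of $L$ contains no closed string, no arc crossing itself, and no two arcs crossing twice. An arc through the interior cuts $L$ into two discs, and each must have at least three corners. Together they have at most $c+4$ corners, or at most $c+2$ if the arc starts at a non-convex corner. Hence all corners of $L$ are convex. Moreover, if there is any such arc, then $c=2$ and every arc separates the two corners. Finally, $c\ne0$ because a shape has no empty circle.
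\end{proof}

\begin{theorem}\label{coherence}
Every non-reduced shape with at most $k$ crossings is coherent.
\end{theorem}

\begin{proof}
The crossings cut a shape into edges, and we call an edge \emph{inner} if it does not reach the boundary. We use induction, first on the number of crossings and then on the number of inner edges. Triangle moves preserve both numbers.

A \emph{site} of $D$ is a subdisc $U$ for which $D\cap U$ is a non-reduced coherent shape. It determines an evaluation $\eps_U$ of $D$, and nested sites determine the same evaluation. For a connected union $K$ of closed inner edges and faces, let $\widehat K$ be a thin neighborhood of $K$ with its holes filled in. By induction, $\widehat K$ is a site if it is non-reduced and fails to contain some inner edge of $D$. By Lemma~\ref{base}, $\widehat L$ is a site for every monogon or lens $L$. So $D$ has a site, by Lemma~\ref{lens}.

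We claim that the following holds for every site $U$ and every small face $T$.
\begin{itemize}
\item[$(*)$] If $T$ is a monogon or bigon, then $\eps_U=\eps_T$. If $T$ is a triangle, then the move at $T$ carries $\eps_U$ to the evaluation determined by some site of the new shape.
\end{itemize}
Applying $(*)$ along any sequence of moves shows that every evaluation equals $\eps_U$, which proves the theorem.

The claim holds when $T\subset U$, by coherence of $U$. It holds when $T$ is disjoint from $U$, by the interchange principle. By Lemma~\ref{lens}, we may assume that $U=\widehat L$ for a monogon or lens $L$. So suppose that $T$ lies outside $L$ and touches it. We are done whenever $\widehat{L\cup T}$ is a site.

At a crossing on the boundary of $L$ that is not a corner, only one half-edge lies outside $L$. So an isolated point of $L\cap T$ is a corner of $L$, and $T$ occupies the opposite quadrant there. Also $T$ and $L$ share at most one edge. Indeed, two shared edges would meet at a corner of $L$, and the quadrant between them would belong to both discs. This leaves three cases.

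\smallskip
\emph{Case 1: $L\cap T$ is a single corner $p$.} If $L$ is a monogon, then $\widehat{L\cup T}$ has type (a), (b) or (d), according as $T$ is a monogon, bigon or triangle. If $L$ is a lens and $T$ is a bigon or triangle, then $\widehat{L\cup T}$ is braid-like. It is obtained from $\widehat L$ by crossing the two ends at $p$ with each other, or by passing one more string across both.

Suppose that $L$ is a lens and $T$ is a monogon. Removing the crossing $p$ from $\widehat L$ leaves a reduced shape. So, by (R), all transversals can be pushed out past the other corner by triangle moves that lie in $\widehat L$ and are disjoint from $T$. Such moves transport both $\eps_U$ and $\eps_T$. Afterwards, the empty lens and $T$ form a shape of type (b).

\smallskip
\emph{Case 2: $L\cap T$ is an edge $pq$.} Then $L$ is a lens. Let $s$ be the side containing $pq$, and let $s'$ be the other side.

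If $T$ is a triangle and $L$ has no transversals, then $\widehat{L\cup T}$ has type (d). If $T$ is a triangle and $L$ has transversals, then at most one of $p,q$ is a corner. So we can orient $\widehat L$ so that the two ends running along $T$ both point outward. Crossing them gives a braid-like shape.

Now let $T$ be a bigon. As in Case 1, we may make triangle moves in $\widehat L$ that are disjoint from $T$. Using (R), push all crossings between transversals across $s'$. Then push each transversal that passes through neither $p$ nor $q$ out past a corner. At most two transversals remain.
\begin{itemize}
\item If none remains, then $\widehat{L\cup T}$ has type (c).
\item If two remain, then $\widehat{L\cup T}$ is the braid-like shape $(\tau_1\tau_2\tau_1)^2$.
\item If one remains, let $T'\subset L$ be the triangle containing $pq$. Then $U':=\widehat{T\cup T'}$ has type (d), so $\eps_T=\eps_{U'}$. Make the move at $T'$, which lies in both $\widehat L$ and $U'$. Afterwards $\widehat L$ contains a bigon, whose corners are the two crossings of $s$ with $s'$. Also $U'$ contains a monogon, whose corner is the crossing of $s'$ with the transversal. These two faces are disjoint, so $\eps_{\widehat L}=\eps_{U'}$ by the interchange principle.
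\end{itemize}

\smallskip
\emph{Case 3: $L\cap T$ has two components.} Then one component is a corner $p$ of the lens $L$, and $L\cup T$ encloses one hole $O$. Of the two quadrants at $p$ not in $L\cup T$, one lies in $O$ and the other lies outside. Let $s$ be the side of $L$, and $e$ the edge of $T$, that bound the quadrant in $O$. Let $s_0\subset L$ and $e_0\subset T$ be the two edges bounding the outer quadrant.

Follow the string from $p$ along $e$ until it first meets itself or $s$. Let $K$ be the union of this path with $s$. We check that $K$ lies in $L\cup T\cup O$ and contains neither $s_0$ nor $e_0$. Let $q$ be the other end of $e$.
\begin{itemize}
\item If $q\in s$, then the path stops at $q$.
\item If $q\in L\setminus s$, then the path continues along a transversal to $s$.
\item If $q\notin L$, then $T$ is a triangle whose other two corners are those of $L$. The hole is bounded by $s$ and the two edges of $T$ at $q$. The path enters $O$ at $q$, and can leave it only at $q$ or through $s$.
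\end{itemize}
Now $K$ contains a closed curve with at most two corners, so $\widehat K$ is non-reduced. Moreover, $\widehat{L\cup K}$ does not contain $e_0$, and $\widehat{K\cup T}$ does not contain $s_0$. So all three are sites, and
\[
\eps_{\widehat L}=\eps_{\widehat{L\cup K}}=\eps_{\widehat K}=\eps_{\widehat{K\cup T}}.
\]
The last of these sites contains $T$, which proves $(*)$.
\end{proof}

\section{The basis theorem}\label{sec5}

We say that a dotted category equipped with a homomorphism $Z\to\End(\one)$ has the \emph{basis property over $Z$} if, for all $m,n\ge0$, the map
\begin{equation}\label{basismap}
\bigoplus_MA^{\otimes M}\otimes Z\longrightarrow\Hom(B^{\star n},B^{\star m})
\end{equation}
is bijective. Here $M$ runs over the perfect matchings of the $m+n$ boundary points, and the base region is the rightmost one. In other words, each morphism space is a free $Z$-module. A basis is given by the diagrams $D_M$, with one basis vector of $F$ and any number of dots at the chosen end of each string.

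\begin{theorem}\label{basis}
The category $\NB(\pi)$ has the basis property over $Z$ if and only if $\pi$ is admissible.
\end{theorem}

\begin{proof}[Proof of spanning]
By Lemma~\ref{lens}, triangle moves take any non-reduced shape to one with a monogon or bigon. So its decorations are linear combinations of diagrams with fewer crossings. By (R), a decorated reduced shape lies in the image of \eqref{basismap} modulo diagrams with fewer crossings. Now use induction on the number of crossings.
\end{proof}

\begin{proof}[Proof of linear independence]
Let $\pi$ be admissible, and assume $(\mathrm B_j)$ for $j<k$. The module $V_k$ is generated by $V_{k-1}$ and the modules $V_D$ for the shapes $D$ with $k$ crossings. Its relations identify the copies of $V_{k-1}$, and identify each element with its images under isotopies, triangle moves and the maps $\eps_T$.

We define a map from $V_k$ to $V_{k-1}\oplus\bigoplus_{\crs(M)=k}A_M$. If $D$ is not reduced, use its unique evaluation on $V_D$, given by Theorem~\ref{coherence}. If $D$ is reduced with matching $M$, use the map $V_D\to V_{D_M}=V_{k-1}\oplus A_M$ given by (R) and Lemmas~\ref{normal} and \ref{reduced}. By their uniqueness, these maps respect all the identifications. The resulting map is a left inverse of the natural map to $V_k$, which is surjective by the spanning argument. So $(\mathrm B_k)$ holds for all $k$, and we pass to the limit.
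\end{proof}

\begin{proof}[Proof of necessity]
If the basis property holds, then parts (a)--(d) of Theorem~\ref{four} show in turn that $N_-$, $N_+$, $\Sigma_-$ and $\Sigma_+$ vanish.
\end{proof}

By unitriangularity, the labels may equally be placed at any chosen point of each string, as they are in \cite{BWW1}. Next we show that there are no other examples. The hypothesis on $W$ below says just that the braid relation holds up to lower terms. Nothing is assumed about the curl or about $\tau^2$.

\begin{theorem}\label{converse}
Let $\cC$ be a dotted category with the basis property over $Z:=\End_\cC(\one)$. Suppose that $W:=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is a linear combination of decorated diagrams with at most two crossings. Then there are unique $\sigma$, $Q$ and $\beta$ such that $\pi=(Z,\sigma,Q,\beta)$ is an admissible choice of parameters and matching up the generators defines an isomorphism $\NB(\pi)\cong\cC$.
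\end{theorem}

\begin{proof}
Let $\cC_j$ be the span of the decorated diagrams with at most $j$ crossings. Since $\End(B)=A\otimes Z$, we must set $\sigma(z):=z\star1_B$, which is central. Then $(\id\otimes\sigma)\sigma(z)=z\star1_{B\star B}$. This morphism commutes with $\tau$, and acts on $\cu$ as the coupon $z$. These two facts give the two axioms for $\sigma$.

The equations \eqref{circle} and \eqref{curl} determine $\beta_-$ and $\beta_+$. The former is central because $a\mapsto\ca a_1\cu$ is a trace, and the latter is central by Lemma~\ref{labels}. The same lemma shows that $Q:=\tau^2-E\langle\partial\beta_+\rangle$ commutes with all labels. By the leading term argument of Lemma~\ref{support}, $Q$ is a central element of $A\otimes A\otimes Z$. Comparing the coefficients of $\tau$ in $\tau\tau^2=\tau^2\tau$, using \eqref{dottedcurl}, gives $Q=Q_{21}$.

Curls and bigons can now be removed. So, for $j\le2$, the space $\cC_j$ is the direct sum of the $A_M$ with $\crs(M)\le j$, and leading term arguments apply in $\cC_2$. By \eqref{Weq} and its rotations, $(x_i+x_{i+3})W\in\cC_0$ for $i=1,2,3$. A matching with at most two crossings omits one of the pairs $\{i,i+3\}$. As $W\in\cC_2$, it follows that $W\in\cC_0$. Hence
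\[
\tau_1^2\tau_2\tau_1-\tau_2\tau_1\tau_2^2=\tau_1W+W\tau_2\in\cC_1 .
\]
Expand the two squares by \eqref{bigon}. The terms involving $E$ contain bigons, so they lie in $\cC_1$. We obtain
\[
(Q\star1_B)\tau_2\tau_1\equiv\tau_2\tau_1(1_B\star Q)\equiv Q_{12}\tau_2\tau_1\pmod{\cC_1},
\]
where the coupons of $Q_{12}$ lie in the rightmost region. By the basis property, the coefficients of $Q$ are transparent. Applying a half-turn to \eqref{bigon} now gives $Q=Q^*$. So $\pi$ is a choice of parameters.

The difference of the two sides of \eqref{triangle} lies in $\cC_0$. By Lemma~\ref{labels}, it is supported on a matching with three crossings, so it is zero. All the defining relations of $\NB(\pi)$ therefore hold in $\cC$, and $\pi$ is admissible by Theorem~\ref{four}. By Theorem~\ref{basis}, the resulting functor $\NB(\pi)\to\cC$ takes bases to bases.
\end{proof}

We return to the nil-Brauer category. Over any $\kk$, and for any idempotent $t\in\kk$, the presentation of \cite[Def.~2.1]{BWW1} defines $\NB_t$ as the dotted category for $F=\kk$ with the further relations
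\[
\ca\cu=t,\qquad\cl(\tau)=0,\qquad\tau^2=0,\qquad\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2 .
\]
Let $\Gamma^P$ be the ring of symmetric functions generated over $\Z$ by the Schur $P$-functions $P_n=q_n/2$ $(n\ge1)$. By \cite[Ch.~III, \S8]{Mac}, the odd $P_n$ are algebraically independent, and
\begin{equation}\label{schur}
P_n=-\textstyle\sum_{0<s<n}(-1)^sP_sP_{n-s}\qquad(n\text{ even}).
\end{equation}

\begin{corollary}\label{nilbrauer}
For every commutative ring $\kk$, there is an isomorphism
\[
\kk\otimes_\Z\Gamma^P\xrightarrow{\ \sim\ }\End_{\NB_t}(\one),\qquad P_n\mapsto(2t-1)\,\ca x_2^n\cu,
\]
and $\NB_t$ has the basis property over this algebra.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{supply} with $F=\kk$, $Q=0$ and $\beta=\sum_{n\ge0}(-1)^nb_nx^{-n-1}$, where $b_0=t$. The equation $N=0$ says that $t^2=t$ and that
\[
(1-2t)b_n=\textstyle\sum_{0<s<n}(-1)^sb_sb_{n-s}\qquad(n>0\text{ even}).
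\]
Since $(1-2t)^2=1$, comparison with \eqref{schur} gives $Z\cong\kk\otimes_\Z\Gamma^P$, with $P_n$ corresponding to $(2t-1)b_n$.

As $Q=\beta_+=0$, there is an evident functor $\NB_t\to\NB(\pi)$. To invert it, send $b_n$ to $\ca x_2^n\cu$. Then \eqref{circle}--\eqref{triangle} hold in $\NB_t$. The series $N$ and $\Sigma$ have no polynomial part, so they vanish in $\NB_t$ by Theorem~\ref{four}(a),(c). Since $\bar R$ is invertible, this gives both the relations of $Z$ and the relation $z\star1_B=\sigma(z)$. So $\NB_t\cong\NB(\pi)$, and Theorem~\ref{basis} applies.
\end{proof}

When $\kk$ is an integral domain containing $\frac12$, this is \cite[Th.~5.1]{BWW1}. When $2$ is not invertible, the elements $q_n=2P_n$ generate a proper subalgebra, so the passage to $P$-functions is necessary.

\begin{remark}\label{examples}
Here are further cases of Theorem~\ref{basis}. Let $F=\kk$, and let $Q\ne0$ be as in Lemma~\ref{supply}.
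\begin{enumerate}
\item Suppose that $Q(u,-u)=0$, as for $Q=(x_1+x_2)^{2d}$. Take $\beta=tx^{-1}+\cdots$. The equation $N=0$ is the same as in the last proof. We get a category with the same generators, bubble algebra and bases as $\NB_t$, in which curls are zero but $\tau^2=Q$.
\item Suppose that $\frac12\in\kk$ and that $Q(u,-u)$ has leading term $(-1)^mu^{2m}$. Take $\beta=-x^m+\sum_{n\ge1}z_nx^{m-n}$. The equation $N=0$ expresses each $z_{2n}$ through the earlier coefficients and imposes nothing else. So $Z=\kk[z_1,z_3,\dots]$. For $Q=1$, this is the affine Brauer category of \cite{RS}.
\end{enumerate}
Admissibility also rules out the obvious interpolation between the nil-Brauer and affine Brauer categories, in which $\tau^2=c^2$ and $\cl(\tau)=c$ for some $c\in\kk$. Assume that $c$ is not a zero divisor on $Z$, and write $\beta=-c+\sum_{n\ge1}z_nx^{-n}$. The coefficients of $u^{-1}$ and $u^{-3}$ in \eqref{introS} give $\sigma(z_1)=z_1$ and $c(\sigma(z_3)-z_3)=4x$. So the basis property forces $c$ to divide $4$ in $Z$.
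\end{remark}

\end{document}
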